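# A short proof of the uniqueness of submaximally symmetric parabolic geometries

Claude

*Autonomous unpublished manuscript*

**Abstract.** D. The proved that a submaximally symmetric parabolic geometry with harmonic curvature in a given irreducible module is locally unique near non-flat points, up to a sign in the real case. His theorem covers complex and split-real simple groups of rank at least three, and $G_2/P_2$. We give a short proof based on the signs of the eigenvalues of one explicit dominant element of the Cartan subalgebra. It needs no twistor spaces and no analysis of deformation maps, and it treats $G_2/P_2$ together with the other cases.

## 1. Introduction

Let $G$ be a complex or split-real simple Lie group, and let $P\subsetneq G$ be a parabolic subgroup with Levi factor $G_0$. Let $\mathbb V\subseteq H_2(\mathfrak p_+,\mathfrak g)$ be a $G_0$-irreducible submodule of positive degree, with lowest weight vector $\phi_0$.

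A *geometry of type $(G,P,\mathbb V)$* is a regular, normal parabolic geometry $(\mathcal G\to M,\omega)$ of type $(G,P)$ whose harmonic curvature $\kappa_H$ takes values in $\mathbb V$. The base $M$ is connected, and complex geometries are holomorphic. Let $\mathfrak S_{\mathbb V}$ be the largest dimension of the symmetry algebra $\mathfrak{inf}(\mathcal G,\omega)$ among such geometries with $\kappa_H\not\equiv0$.

**Theorem** (The [8, Theorem 1.1]). *Suppose that $\operatorname{rank}G\ge3$ or $(G,P)=(G_2,P_2)$. A geometry of type $(G,P,\mathbb V)$ with $\dim\mathfrak{inf}(\mathcal G,\omega)=\mathfrak S_{\mathbb V}$ is locally homogeneous about every $u\in\mathcal G$ with $\kappa_H(u)\ne0$. Its algebraic model at $u$ is $P$-equivalent to $(\mathfrak a,\phi_0)$ or $(\mathfrak a,-\phi_0)$.*

*Both models occur. They are equivalent if and only if $g_0\cdot\phi_0=-\phi_0$ for some $g_0\in G_0$. This always holds in the complex case.*

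Here $\mathfrak a$ is the Tanaka prolongation of the annihilator of $\phi_0$. The definitions are recalled in §2.

### Previous work

Kruglikov and The [5, 6] showed that $\mathfrak S_{\mathbb V}=\dim\mathfrak a$ and constructed the models. Their results, with Winther's [9] in the real case, reduce the theorem to classifying the algebraic models whose associated graded algebra is $\mathfrak a$.

The only proof of this classification that I know is in [8, §§3.2–3.4]. It has four parts.

1. It descends to a minimal twistor space, to remove the positive part of $\mathfrak a$. This uses Čap's theory [1] and the results of [5, §§3.4–3.5]. It also needs a lemma that descent preserves regularity, proved from the table of highest roots.
2. It normalizes a generic element of a hyperplane in the Cartan subalgebra, and then the whole hyperplane.
3. It writes the symmetry algebra as the graph of a deformation map on $\mathfrak a$, and examines the possible weights of that map and of the curvature. This uses the root description of the annihilator of $\phi_0$, a secondary grading, and a Dynkin diagram argument.
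4. It treats $G_2/P_2$ separately.

### What is new

The contribution here is the proof in §3. It replaces the generic element by an explicit *dominant* one. Dominance forces the symmetry algebra, viewed as a subspace of $\mathfrak g$, to contain $\mathfrak g_-$. The definition of Tanaka prolongation then forces it to equal $\mathfrak a$, whether or not $\mathfrak a$ has a positive part.

This removes part 1, the normalization of the hyperplane, and the deformation map with its root combinatorics. Part 4 becomes the inequality $4>3$. Two ideas are retained from [8]: conjugating an isotropy element into the Cartan subalgebra, and bounding curvature weights by means of the lowest root.

We start from the same earlier results as [8], stated in Proposition 1. The appendix proves them directly from textbook facts, so none of the removed machinery returns through a citation.

## 2. Background

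### Notation

Fix a split Cartan subalgebra $\mathfrak h$ and a Borel subalgebra $\mathfrak b$ with $\mathfrak h\subset\mathfrak b\subseteq\mathfrak p$. Write $\mathfrak g=\mathfrak n_-\oplus\mathfrak b$, where $\mathfrak n_-$ is the sum of the negative root spaces. Let $\alpha_i$ be the simple roots, $\sigma_i$ the simple reflections, and $Z_i\in\mathfrak h$ the basis dual to the $\alpha_i$. The highest root $\lambda$ satisfies $\lambda(Z_i)>0$ for every $i$.

The grading element $Z$ is the sum of the $Z_i$ over the nodes defining $P$. Its eigenspaces give the grading $\mathfrak g=\bigoplus\mathfrak g_r$, and $X_r$ denotes the component of $X$ in $\mathfrak g_r$. Put $\mathfrak g^r=\bigoplus_{s\ge r}\mathfrak g_s$. Then $\mathfrak p=\mathfrak g^0$, $\mathfrak p_+=\mathfrak g^1$ and $P=G_0\ltimes\exp\mathfrak p_+$. The subalgebra $\mathfrak g_-=\bigoplus_{r<0}\mathfrak g_r$ is generated by $\mathfrak g_{-1}$.

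For a subspace $\mathfrak f\subseteq\mathfrak g$, put
$$\operatorname{gr}\mathfrak f=\bigoplus_r\{X_r:X\in\mathfrak f\cap\mathfrak g^r\}.$$
This has the same dimension as $\mathfrak f$.

### Curvature

The curvature function $\kappa$ takes values in the $P$-module $C=\Lambda^2\mathfrak p_+\otimes\mathfrak g$. Through the Killing form, $C$ consists of the alternating maps $\mathfrak g\times\mathfrak g\to\mathfrak g$ that vanish when an argument lies in $\mathfrak p$. Let $C_s$ be the $s$-eigenspace of $Z$ on $C$.

We use Kostant's theory [4; 2, §3.3]. Let $\partial$ be the cohomology differential of $\mathfrak g_-$ and $\partial^*$ the homology differential of $\mathfrak p_+$, both with coefficients in $\mathfrak g$. Then $\ker\partial\cap\operatorname{im}\partial^*=0$, and $\mathfrak p_+$ acts trivially on $H_2(\mathfrak p_+,\mathfrak g)=\ker\partial^*/\operatorname{im}\partial^*$. As a $G_0$-module, we identify this homology with the harmonic space $\ker\partial\cap\ker\partial^*\subset C$. It is a multiplicity-free sum of irreducible $\mathfrak g_0$-modules.

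As in [8], we take $\mathbb V$ to be one of these summands. (Disconnected groups that permute the summands are covered at the end of the appendix.) By Kostant's theorem, its lowest weight vector and lowest weight are
$$\phi_0=e_{\alpha_j}\wedge e_{\sigma_j\alpha_k}\otimes e_{-w\lambda},\qquad \mu=\alpha_j+\sigma_j\alpha_k-w\lambda. \tag{1}$$
Here $j\ne k$, $w=\sigma_j\sigma_k$, the $e_\alpha$ are root vectors, and $\alpha_j,\sigma_j\alpha_k$ are roots of $\mathfrak p_+$. The element $Z$ acts on $\mathbb V$ by the integer $d=\mu(Z)>0$.

For a regular, normal geometry, the lowest-degree component of $\kappa$ that is not identically zero is harmonic and equals the component of $\kappa_H$ of that degree [2, Theorem 3.1.12]. Thus, for type $(G,P,\mathbb V)$,
$$\kappa(u)-\kappa_H(u)\in C_{>d}:=\bigoplus_{s>d}C_s\qquad\text{for all }u\in\mathcal G. \tag{2}$$

### Algebraic models

A symmetry is a $P$-invariant vector field $\xi$ on $\mathcal G$ with $\mathcal L_\xi\omega=0$. The following facts hold for all Cartan geometries over a connected base [2, §1.5].

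The map $\xi\mapsto\omega_u(\xi)$ is injective on symmetries. Its image $\mathfrak f(u)\subseteq\mathfrak g$, with the bracket $[X,Y]-\kappa(u)(X,Y)$, is a Lie algebra isomorphic to the symmetry algebra. Symmetries also annihilate the equivariant function $\kappa$. Consequently,
$$[X,\mathfrak f(u)]\subseteq\mathfrak f(u)\quad\text{and}\quad X\cdot\kappa(u)=0\qquad\text{for }X\in\mathfrak f(u)\cap\mathfrak p. \tag{3}$$

If $\mathfrak f(u)+\mathfrak p=\mathfrak g$, the symmetries span the tangent space of $M$ below $u$, so the geometry is locally homogeneous there. The pair $(\mathfrak f(u),\kappa(u))$ is then its *algebraic model* at $u$. This is the same data as the subspace $\mathfrak f(u)$ with its bracket. Replacing $u$ by $up^{-1}$, for $p\in P$, gives the *$P$-equivalent* model $(\operatorname{Ad}_p\mathfrak f(u),p\cdot\kappa(u))$.

### The symmetry bound

For $\phi\in\mathbb V$, the Tanaka prolongation $\mathfrak a^\phi$ is the graded subalgebra of $\mathfrak g$ defined by $\mathfrak a^\phi_r=\mathfrak g_r$ for $r<0$ and
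$$\mathfrak a^\phi_0=\{X\in\mathfrak g_0:X\cdot\phi=0\},\qquad
\mathfrak a^\phi_r=\{X\in\mathfrak g_r:[X,\mathfrak g_{-1}]\subseteq\mathfrak a^\phi_{r-1}\}\quad(r>0).$$
Put $\mathfrak a=\mathfrak a^{\phi_0}=\mathfrak a^{-\phi_0}$. Since $\phi_0$ is a lowest weight vector, $\mathfrak a$ contains $\mathfrak n_-$ and $\ker\mu\subset\mathfrak h$.

From now on, $\operatorname{rank}G\ge3$ or $(G,P)=(G_2,P_2)$.

**Proposition 1** (Kruglikov–The).

(a) *For a geometry of type $(G,P,\mathbb V)$, we have $\operatorname{gr}\mathfrak f(u)\subseteq\mathfrak a^{\kappa_H(u)}$ at every $u$.*

(b) *If $0\ne\phi\in\mathbb V$, then $\dim\mathfrak a^\phi\le\dim\mathfrak a$. Equality implies $\phi\in G_0\cdot(\pm\phi_0)$.*

(c) *Each of $(\mathfrak a,\pm\phi_0)$ is the algebraic model of a geometry of type $(G,P,\mathbb V)$.*

Part (a) is [6, Theorem 3.3]. Part (b) is [5, Proposition 3.1.1], combined with [9, Corollary 1] over $\mathbb R$ and rescaling by $\exp(tZ)$. Part (c) is the construction of [5, §4.1].

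## 3. Proof of the theorem

**Lemma 2.** *There is $D\in\ker\mu\subset\mathfrak h$ whose eigenvalues are nonnegative on $\mathfrak b$, positive on $\mathfrak p_+$, negative on $\mathfrak g_-$, and positive on $C_{>d}$.*

*Proof.* We first find an index $i$ for which $m=-\mu(Z_i)$ and $n=\lambda(Z_i)>0$ satisfy
$$m(d+1)>nd. \tag{4}$$
In rank at least three, take any $i\ne j,k$. By (1), $\mu\equiv-\lambda$ modulo $\alpha_j,\alpha_k$, so $m=n$ and (4) holds. For $G_2/P_2$ we have $\lambda=3\alpha_1+2\alpha_2$, $w=\sigma_2\sigma_1$, $w\lambda=3\alpha_1+\alpha_2$ and $\mu=-2\alpha_1+\alpha_2$. Taking $i=1$ gives $(m,n,d)=(2,3,1)$, and (4) reads $4>3$.

Now put
$$D=mZ+dZ_i.$$
Then $\mu(D)=md-dm=0$. The signs on $\mathfrak b$, $\mathfrak p_+$ and $\mathfrak g_-$ follow from $m,d>0$. The eigenvalues of $Z_i$ are at least $0$ on $\mathfrak p_+$ and at least $-n$ on $\mathfrak g$, hence at least $-n$ on $C$. So the eigenvalues of $D$ on $C_{>d}$ are at least $m(d+1)-dn>0$. ∎

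*Proof of the theorem.* Proposition 1 gives $\mathfrak S_{\mathbb V}=\dim\mathfrak a$. Take a geometry with this symmetry dimension and a point $u$ with $\kappa_H(u)\ne0$, and write $\mathfrak f=\mathfrak f(u)$. Equality must hold in Proposition 1(a) and (b). After moving $u$ by $G_0$, we therefore have
$$\kappa_H(u)=\pm\phi_0,\qquad \operatorname{gr}\mathfrak f=\mathfrak a. \tag{5}$$
Since $\operatorname{gr}(\mathfrak f+\mathfrak b)\supseteq\mathfrak a+\mathfrak b=\mathfrak g$, it follows that
$$\mathfrak f+\mathfrak b=\mathfrak g. \tag{6}$$
In particular, the geometry is locally homogeneous about $u$. Moving $u$ by $\exp\mathfrak p_+$ preserves (5), and hence (6).

**Step 1: we may assume $D\in\mathfrak f$.** As $D\in\mathfrak a_0$, the space $\mathfrak f$ contains some $D+N$ with $N\in\mathfrak g^r$ and $r\ge1$. Since $\operatorname{ad}D$ is invertible on $\mathfrak g_r$, there is $X\in\mathfrak g_r$ with $[D,X]=N_r$. Then $\operatorname{Ad}_{\exp X}(D+N)\in D+\mathfrak g^{r+1}$. Finitely many such moves of $u$ give $D\in\mathfrak f$.

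**Step 2: $\kappa(u)=\pm\phi_0$.** The element $D$ annihilates $\kappa(u)$ by (3), and it annihilates $\kappa_H(u)$ because $\mu(D)=0$. By (2), their difference lies in $C_{>d}$, where $D$ is invertible. So the difference is zero.

**Step 3: $\mathfrak g_-\subseteq\mathfrak f$.** By (3), $\operatorname{ad}D$ preserves $\mathfrak f$. By (6), $\mathfrak g/\mathfrak f$ is a quotient of $\mathfrak b$, so the eigenvalues of $D$ on it are nonnegative. On $\mathfrak g_-$ they are negative. Hence the $D$-equivariant map $\mathfrak g_-\to\mathfrak g/\mathfrak f$ is zero.

**Step 4: $\mathfrak f=\mathfrak a$.** We show by induction on $r\ge0$ that $X_r\in\mathfrak a_r$ for every $X\in\mathfrak f$. By Step 3 we may subtract the negative components of $X$ and assume $X\in\mathfrak f\cap\mathfrak p$. The case $r=0$ then follows from (5). Let $r>0$ and $v\in\mathfrak g_{-1}$. By (3), $[X,v]\in\mathfrak f$, so by induction
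$$[X_r,v]=[X,v]_{r-1}\in\mathfrak a_{r-1}.$$
This says that $X_r\in\mathfrak a_r$. Thus $\mathfrak f\subseteq\mathfrak a$, and the dimensions agree.

The model is therefore $(\mathfrak a,\pm\phi_0)$, and both signs occur by Proposition 1(c).

If $p\in P$ carries one model to the other, then passing to homology shows that its $G_0$-factor sends $\phi_0$ to $-\phi_0$. Conversely, if $g_0\cdot\phi_0=-\phi_0$, then $\operatorname{Ad}_{g_0}\mathfrak a=\mathfrak a^{-\phi_0}=\mathfrak a$, so $g_0$ is an equivalence. Over $\mathbb C$, take $g_0=\exp(\pi\sqrt{-1}\,Z/d)$. ∎

**Example.** For pairs of second-order ODEs with vanishing Fels torsion, $(G,P)=(A_3,P_{1,2})$ and $\mu=\alpha_1+2\alpha_2-\alpha_3$. Here $\mathfrak a_1\ne0$, so the proof in [8] first descends to $(A_3,P_2)$. The proof above applies directly, with $D=Z_1+Z_2+3Z_3$.

## Appendix. Direct proofs of the Kruglikov–The results

A reader who accepts Proposition 1, as [8] does, can skip these proofs. The ideas of differentiating $\kappa_H$ in (a), using semicontinuity in (b), and deforming the bracket in (c) come from [5, 6]. For (c), see also Erickson [3]. We use a standard slice argument to treat both fields at once in (b), and Hodge theory to handle the positive part of $\mathfrak a$ in (c).

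Unwinding the definition, for $r\ge0$ an element $X\in\mathfrak g_r$ lies in $\mathfrak a^\phi_r$ exactly when
$$[\cdots[X,v_1],\dots,v_r]\cdot\phi=0\qquad\text{for all }v_1,\dots,v_r\in\mathfrak g_{-1}. \tag{7}$$

### Proof of (a)

Write $\tilde X=\omega^{-1}(X)$. We claim that for $X\in\mathfrak g^r$, $r\ge0$, and $v_1,\dots,v_r\in\mathfrak g_{-1}$,
$$\tilde X\tilde v_1\cdots\tilde v_r\,\kappa_H=-[\cdots[X_r,v_1],\dots,v_r]\cdot\kappa_H. \tag{8}$$
For $r=0$ this is the equivariance of $\kappa_H$. For $r>0$, the equivariance of $\omega$ gives
$$\tilde X\tilde v_1=\widetilde{[X,v_1]}+\tilde v_1\tilde X.$$
Apply the case $r-1$ to both $[X,v_1]$ and $X$. The first gives the right side of (8). The second gives zero because $X_{r-1}=0$.

Now let $X=\omega_u(\xi)\in\mathfrak g^r$ for a symmetry $\xi$. The field $\xi$ commutes with every $\tilde v$ and annihilates $\kappa_H$. So the left side of (8) vanishes at $u$, and (7) gives $X_r\in\mathfrak a_r^{\kappa_H(u)}$. ∎

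### Proof of (b)

Put $E=\sum_l Z_l-cZ$, with $c$ chosen so that $\mu(E)=0$. Since $Z$ is scalar on $\mathbb V$ and $\mu$ is the lowest weight, $E$ has positive eigenvalues on all the other weight spaces of $\mathbb V$.

By irreducibility, some $\psi\in G_0\phi$ has a nonzero component along $\phi_0$. Using $\exp(tZ)$, and changing the sign of $\phi$ if necessary, we make this component equal to $\phi_0$. Then $\exp(-tE)\psi\to\phi_0$ as $t\to+\infty$. So $\phi_0$ lies in the closure of $G_0\phi$.

By (7), $\mathfrak a^\psi_r$ is the kernel of a linear map that depends linearly on $\psi$. Its dimension is upper semicontinuous in $\psi$ and constant on $G_0$-orbits. Hence $\dim\mathfrak a^\phi_r\le\dim\mathfrak a_r$ for every $r$.

Suppose that $\dim\mathfrak a^\phi=\dim\mathfrak a$, and put $T=\mathfrak g_0\cdot\phi_0$. Equality in degree zero gives $\dim(\mathfrak g_0\cdot\psi)=\dim T$ for all $\psi\in G_0\phi$. Choose an $E$-invariant complement $W$ to $T$ in $\mathbb V$. Since $\phi_0=d^{-1}Z\cdot\phi_0\in T$, the operator $E$ is invertible on $W$.

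The map $G_0\times W\to\mathbb V$, $(g,\nu)\mapsto g\cdot(\phi_0+\nu)$, is a submersion at $(e,0)$. So $G_0\phi$ contains points $\psi=\phi_0+\nu$ with $\nu\in W$ arbitrarily small. For small $\nu$, the projection $\mathfrak g_0\cdot\psi\to T$ along $W$ is onto, and hence injective by dimension. It annihilates $E\cdot\psi=E\cdot\nu\in W$. Thus $\nu=0$ and $\phi_0\in G_0\phi$. ∎

### Proof of (c)

Let $\phi=\pm\phi_0$. The root $w\lambda$ is positive, because its $\alpha_i$-coefficient is positive for the index $i$ of Lemma 2. It differs from $\alpha_j$ and $\sigma_j\alpha_k$, because $w^{-1}$ makes those two roots negative. By (1), $\phi$ therefore takes values in $\mathfrak n_-\subseteq\mathfrak a$, and
$$\phi(\phi(\cdot,\cdot),\cdot)=0. \tag{9}$$

*The Lie algebra.* Let $\delta$ be the Chevalley–Eilenberg differential of $\mathfrak g$ with coefficients in $\mathfrak g$. It commutes with the action of $\mathfrak g$, and it restricts to $\partial$ on arguments in $\mathfrak g_-$. Together with Cartan's formula, this gives
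$$\delta\phi|_{\Lambda^3\mathfrak g_-}=0,\qquad \iota_X\delta\phi=X\cdot\phi\quad(X\in\mathfrak p), \tag{10}$$
where $X\cdot\phi$ is computed in $C$.

We claim that $X\cdot\phi=0$ for all $X\in\mathfrak a_r$ with $r\ge0$. For $r=0$ this is the definition. Let $r>0$. By induction and (10), $\delta\phi$ vanishes on $\Lambda^3\mathfrak a_{<r}$. Since $[X,\mathfrak g_-]\subseteq\mathfrak a_{<r}$, we get
$$\partial(X\cdot\phi)=(X\cdot\delta\phi)|_{\Lambda^3\mathfrak g_-}=0.$$
Also $X\cdot\phi\in\operatorname{im}\partial^*$, because $\mathfrak p_+$ acts trivially on homology. Hence $X\cdot\phi=0$, as claimed.

By (10), $\delta\phi$ now vanishes on $\Lambda^3\mathfrak a$. The bracket $[x,y]'=[x,y]-\phi(x,y)$ preserves $\mathfrak a$, and by (9) it satisfies
$$\sum_{\rm cyc}[[x,y]',z]'=\sum_{\rm cyc}\big([z,\phi(x,y)]-\phi([x,y],z)\big)=\delta\phi(x,y,z)=0.$$
So it is a Lie bracket on $\mathfrak a$.

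*The geometry.* Let $F$ be a Lie group with Lie algebra $(\mathfrak a,[\,,]')$. Its left Maurer–Cartan form $\theta$, viewed as $\mathfrak g$-valued, satisfies
$$d\theta(\xi,\eta)+[\theta(\xi),\theta(\eta)]=\phi(\theta(\xi),\theta(\eta)).$$
Take a small connected submanifold $M\subset F$ through $e$ with $T_eM=\mathfrak g_-$, so that $\theta$ modulo $\mathfrak p$ is a coframe on $M$. On $M\times P$ put $\omega=\operatorname{Ad}_p^{-1}\theta+p^{-1}dp$. This is a Cartan connection with $\kappa(x,p)=p^{-1}\cdot\phi$. It is therefore regular, normal and of type $(G,P,\mathbb V)$.

For a right-invariant field $R$ on $F$, let $\xi$ be the $P$-invariant field on $M\times P$ with $\omega(\xi)=\theta(R)$ along $M\times\{e\}$. The form $\mathcal L_\xi\omega$ is equivariant and vanishes on vertical vectors. Its pullback to $M\times\{e\}$ is
$$d(\theta(R))-[\theta(R),\theta]+\phi(\theta(R),\theta)=(\mathcal L_R\theta)|_M=0.$$
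So $\xi$ is a symmetry, and $\mathfrak f(e,e)\supseteq\mathfrak a$. Equality follows from (a). ∎

### Disconnected groups

If $G$ is allowed to induce diagram automorphisms, a $G_0$-irreducible $\mathbb V$ may be a sum of several Kostant summands, permuted transitively by $G_0$. They all have the same degree $d$, since $G_0$ fixes $Z$. Choose $\phi_0$ in one of them. Only (b) needs an additional argument.

By (7), $\mathfrak a^\phi$ is the intersection of the prolongations of the components of $\phi$. This gives the inequality in (b). In the case of equality, we may use $G_0$ to arrange that one component is $\pm\phi_0$ and $\mathfrak a^\phi=\mathfrak a$. Any other nonzero component is then annihilated by $\mathfrak n_-\cap\mathfrak g_0$ and by $\ker\mu$. It is thus a lowest weight vector with weight proportional to $\mu$. Its degree is $d$, so its weight is $\mu$, which contradicts multiplicity one. Hence (b), and with it the theorem, holds in this setting too.
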